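\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{nonumtheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\cube}{\mathbf{0}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\begin{document}
\title{The Tate--Beilinson residue without local units}
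\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling compared Beilinson's residue in Lie homology with residues in Hochschild and cyclic homology, for unital cubically decomposed algebras with local units on all levels. We prove the comparison whenever Beilinson's construction is defined, and also for every unital cubically decomposed algebra. It holds on all of Lie homology and in every characteristic. Without either assumption it can fail, in every dimension. In the unital case we give a closed formula for Beilinson's cocycle. We also prove Yekutieli's conjecture on the residue of a topological local field.
\end{abstract}
\maketitle

Let $k$ be a field and $n\geq1$. Algebras are associative $k$-algebras and need not have a unit. An \emph{$n$-fold cubically decomposed algebra} is an algebra $A$ with two-sided ideals $I_i^{+},I_i^{-}$ satisfying $I_i^{+}+I_i^{-}=A$ for $1\leq i\leq n$, together with a linear map
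\[
\tau:I_{tr}/[I_{tr},A]\longrightarrow k,\qquad\text{where}\quad I_i^0:=I_i^+\cap I_i^-,\quad I_{tr}:=I_1^0\cap\cdots\cap I_n^0 .
\]
Write $\g$ for the Lie algebra of $A$. For $n=1$ this is the input of Tate's definition of the residue on a curve \cite{Tat68}. For general $n$, Beilinson \cite{Bei80} obtains a functional $\phi_{Beil}:H_{n+1}(\g,k)\to k$ by inverting a differential in a spectral sequence.

Braunling \cite{Bra18} constructs counterparts $\phi_{HH}$ in Hochschild homology and $\phi_C$ in cyclic homology. His Lie-to-Hochschild Comparison Theorem puts the three maps into one commutative diagram; see \cite{BGW16b}, \cite{BW16} for later uses of these maps. The theorem requires $A$ to be unital with \emph{local units on all levels}: each of the algebras
\[
A_j:=I_{j+1}^0\cap\cdots\cap I_n^0\qquad(1\leq j\leq n,\quad A_n:=A)
\]
must have local left units or local right units. This is because $\phi_C$ is defined through Wodzicki's excision theorem.

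There is a second restriction. The proof, which computes with commuting idempotents, compares $\phi_{Beil}$ with the other maps only on the image of $H_n(\g,\g)\to H_{n+1}(\g,k)$. The explicit formula of \cite{Bra14} is likewise confined to this image, as is pointed out there. The image can be small: for $\g=\mathfrak{gl}_2(\mathbf{Q})$ and $n=2$, the first group is zero and the second is not.\medskip

\textbf{Aim:} Compare the three residues on all cycles, and without using excision.

\subsection{The results}
We write $H_n^\lambda(A)$ for the homology of Connes' complex, with a convention in characteristic two explained in \S\ref{s:functors}. In characteristic zero this is $HC_n(A)$. In general it receives a map from $HC_n(A)$, so a functional on it also gives one on $HC_n(A)$.

\begin{nonumtheorem}[Comparison]
Let $A$ be an $n$-fold cubically decomposed algebra over any field. Assume one of the following:
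\begin{enumerate}
\item[(a)] Beilinson's construction is defined for $A$;
\item[(b)] $A$ is unital, or merely has one-sided local units.
\end{enumerate}
Then there is a canonical commutative diagram
\begin{equation}\label{e:main}
\vcenter{\xymatrix@C=3em{
H_n(\g,\g)\ar[r]^-{\varepsilon}\ar[d]_{\rho'} & HH_n(A)\ar[d]_{\rho}\ar[dr]^{\phi_{HH}} & \\
H_{n+1}(\g,k)\ar[r]^-{\varepsilon'}\ar@/_1.6pc/[rr]_{\phi_{Beil}} & H_n^\lambda(A)\ar[r]^-{\phi_C} & k.}}
\end{equation}
Each of the three functionals agrees with its namesake in \cite{Bei80}, \cite{Bra18} whenever the latter is defined, up to a normalizing sign depending only on $n$.
\end{nonumtheorem}

The proof is completed in \S\ref{s:glue}. Condition (a) says that the rows of Beilinson's bicomplex are exact and that $\tau$ descends to the homology group in which his construction ends (Definition \ref{d:defined}). So it asks only for what is needed to write down his map. Neither half of it follows from the axioms; see \S\ref{s:wrong}. In case (b) nothing is assumed about the ideals or the trace, and the theorem extends Beilinson's functional to all such algebras.

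If $A$ is unital, there are elements $e_i\in(I_i^+)^2$ with $1-e_i\in(I_i^-)^2$: starting from $e\in I_i^+$ with $1-e\in I_i^-$, take $e_i=3e^2-2e^3$. They need not be idempotent and need not commute. For any such $e_i$, put
\begin{equation}\label{e:q}
q_j:=(1-e_1)\cdots(1-e_j)\,e_{j+1}\quad(0\leq j<n),\qquad q_n:=(1-e_1)\cdots(1-e_n).
\end{equation}

\begin{nonumtheorem}[Closed formula]
For every unital cubically decomposed algebra,
\begin{equation}\label{e:psi}
\psi(a_0,\ldots,a_n):=\sum_{\sigma\in\Sy_{n+1}}\sgn(\sigma)\,\tau\bigl(a_0\,q_{\sigma(0)}\,a_1\,q_{\sigma(1)}\cdots a_n\,q_{\sigma(n)}\bigr)
\end{equation}
is a cyclic cocycle representing $\phi_C$. Beilinson's class in $H^{n+1}(\g,k)$ is represented by
\[
a_0\wedge\cdots\wedge a_n\longmapsto\sum_{\pi\in\Sy_n}\sgn(\pi)\,\psi(a_0,a_{\pi(1)},\ldots,a_{\pi(n)}).
\]
\end{nonumtheorem}

See Theorem \ref{t:formula}. The formula also removes the local units from the Cube Reciprocity Law of \cite[\S7]{Bra18}; see Corollary \ref{c:rec}. On the other hand, the comparison does not hold for all cubically decomposed algebras, however one tries to redefine the maps $\phi_{Beil}$ and $\phi_C$.

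\begin{nonumtheorem}[Sharpness]
For every field $k$ and every $n\geq1$ there is a finite-dimensional $n$-fold cubically decomposed algebra for which $\phi_{HH}$ is defined, but $\phi_{HH}\circ\varepsilon$ factors neither through $H_{n+1}(\g,k)$ nor through $H_n^\lambda(A)$.
\end{nonumtheorem}

This is Theorem \ref{t:sharp}. In Theorem \ref{t:local} we evaluate the residues of an $n$-dimensional topological local field $\KK$. We find that the Beilinson--Tate residue agrees with Yekutieli's residue on all K\"ahler forms, which is \cite[Conjecture 0.9]{Yek15}. Monomial forms and forms $f\,\mathrm{d}t_1\wedge\cdots\wedge\mathrm{d}t_n$ were treated in \cite[\S5.1]{Bra18}, and we extend that computation; in characteristic zero those forms do not span $\Omega^n_{\KK/k}$. The companion \cite[Conjecture 0.12]{Yek15} was proved in \cite{BGW16a}.

\subsection{The method}
We make Beilinson's cube of ideals into a resolution of $A$ by a multisimplicial \emph{algebra}, on which $\tau$ is an ordinary trace in one degree. All three residues then come from one natural construction.

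Several ingredients have precedents. Cyclic homology was described through traces on resolutions by Feigin and Tsygan \cite{FT87}. Artymowicz, Kapustin and Yang \cite{AKY24} use a dg Lie algebra structure on a \v{C}ech complex to construct invariants of lattice systems. We work simplicially, following Dold \cite{Dol58}, in order to allow positive characteristic. Using powers of ideals in place of local units is an idea from Cuntz and Quillen \cite{CQ97}. The cocycle in Eq.~\ref{e:psi} is an algebraic version of the character of an Alexander--Spanier cocycle, as in Connes--Moscovici \cite{CM90} and Roe \cite{Roe93}. For partitions of a metric space such sums appear in Kitaev \cite{Kit06} and Ludewig--Thiang \cite{LT25}. The latter paper also has the passage from half-spaces to a partition as in Eq.~\ref{e:q}, and the factor $n!$ of Theorem \ref{t:formula}(2). What is new about Eq.~\ref{e:psi} is its identification with Beilinson's class, for arbitrary unital $A$.

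\section{Beilinson's construction}

\subsection{Five complexes}\label{s:functors}
\begin{definition}
A \emph{chain functor} $F$ consists of functors $F_r$ $(r\geq0)$ from vector spaces to vector spaces, not necessarily additive, with $F_0=\mathrm{id}$, and of a differential $b:F_r(B)\to F_{r-1}(B)$, natural in the algebra $B$, such that $bF_1(B)\subseteq[B,B]$. A \emph{morphism} is a chain map which is natural in $B$ and is the identity in degree zero.
\end{definition}

We need the following examples; see \cite{Lod92} for background.
\begin{enumerate}
\item The Hochschild complex $C(B,B)$. For a bimodule $L$ we have $C_r(B,L)=L\otimes B^{\otimes r}$ and
\[
b(a_0,\ldots,a_r)=\sum_{i=0}^{r-1}(-1)^i(a_0,\ldots,a_ia_{i+1},\ldots,a_r)+(-1)^r(a_ra_0,a_1,\ldots,a_{r-1}).
\]
We write $HH_r(B)$ for the homology of $C(B,B)$, also for non-unital $B$.
\item Connes' complex $C^\lambda(B)$, the quotient of $C(B,B)$ by signed cyclic permutations. In degree one we also divide by all $a\otimes a$. This changes nothing unless $\operatorname{char}k=2$, where it is needed for the map $\varepsilon'$ below to exist.
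\item The total complex $CC(B)$ of the cyclic bicomplex, with homology $HC_r(B)$. Here $CC_r(B)=B^{\otimes(r+1)}\oplus\cdots\oplus B$, and projection to the first summand gives a morphism $CC\to C^\lambda$.
\item The complex $F_r(B)=\Wedge^{r+1}B$, which computes $H_{r+1}(B_{Lie},k)$, with
\[
b(a_0\wedge\cdots\wedge a_r)=\sum_{i<j}(-1)^{i+j+1}[a_i,a_j]\wedge a_0\wedge\cdots\widehat{a_i}\cdots\widehat{a_j}\cdots\wedge a_r .
\]
\item The complex $F_r(B)=B\otimes\Wedge^rB$, which computes $H_r(B_{Lie},B_{Lie})$. We normalize the sign of its differential so that the antisymmetrization
\[
\varepsilon(a_0\otimes a_1\wedge\cdots\wedge a_r)=\sum_{\pi\in\Sy_r}\sgn(\pi)(a_0,a_{\pi(1)},\ldots,a_{\pi(r)})
\]
is a chain map to (1).
\end{enumerate}
The quotient maps $\rho$ from (1) to (2) and $\rho'$ from (5) to (4) are morphisms. The composite $\rho\varepsilon$ is the signed sum over all cyclic orderings of $a_0,\ldots,a_r$. It vanishes if two entries are equal. For $r=1$ this is our convention; for $r\geq2$, start each cyclic ordering at a third entry, and the terms cancel in pairs. So $\rho\varepsilon=\varepsilon'\rho'$ for a unique morphism $\varepsilon'$. This is the square in Diagram \ref{e:main}.

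\subsection{The cube}
We read $s\in\{+,-,0\}^n$ as a face of the $n$-cube, whose free coordinates are those with $s_i=0$. Write $s\leq t$ for inclusion, $s\vee t$ for the smallest face containing $s$ and $t$, and $\cube=(0,\ldots,0)$ for the whole cube. Let $V=\{+,-\}^n$ be the set of vertices. The \emph{labels} of $s$ are the pairs $(i,\gamma)$ with $\gamma\in\{+,-\}$ and $s_i\in\{\gamma,0\}$. The labels of $s\vee t$ are those of $s$ together with those of $t$. Let $I_s$ be the intersection of the $I_i^\gamma$ over the labels of $s$. In particular $I_\cube=I_{tr}$.

We identify the interval with $\Delta^1$, with the vertices ordered by $+<-$. Its normalized chain complex has basis $[+],[-],[0]$, with $\partial[0]=[-]-[+]$. Let $Q$ be the $n$-th tensor power of this complex. It has a basis element $[s]$ for each face $s$.

\subsection{Two bicomplexes}\label{s:bicomplex}
Let $W_{p,r}$ $(p,r\geq0)$ carry commuting differentials $\partial$ and $b$, lowering $p$ and $r$ respectively, and an augmentation $W_{0,\bullet}\to G_\bullet$. The total differential is $D=\partial+(-1)^pb$. A \emph{lift} of a cycle $z\in G_n$ is a $D$-cycle $w=w_0+\cdots+w_n$, with $w_p\in W_{p,n-p}$, such that $w_0$ maps to $z$. We call $w_n$ its \emph{corner}.

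Suppose $W_{n,0}\subseteq I_{tr}$ and $W_{n+1,0}=0$. We say that $W$ \emph{defines a functional} if
\begin{enumerate}
\item[(D1)] each row $W_{\bullet,r}$ is a resolution of $G_r$, and
\item[(D2)] $\tau(bW_{n,1})=0$.
\end{enumerate}
By (D1), $\Tot W\to G$ is a surjective quasi-isomorphism. So lifts exist, and the class of $z$ determines its lift up to a boundary. By (D2), $[z]\mapsto\tau(w_n)$ is then a well-defined map $H_n(G)\to k$. In the spectral sequence of the augmented bicomplex, a lift is the zig-zag expressing $d_{n+1}[w_n]=\pm[z]$. Thus, up to a sign depending only on $n$, this map is $\tau\circ d_{n+1}^{-1}$ composed with the edge maps.

The constructions of \cite{Bei80} and \cite[\S3.1, \S5.1]{Bra18} apply this to the bicomplexes
\[
T_{p,r}:=\bigoplus_{\dim s=p}T_s^r\,[s]\qquad\text{and}\qquad U_{p,r}:=\bigoplus_{\dim s=p}C_r(A,I_s)\,[s].
\]
Here $T_s^r\subseteq\Wedge^{r+1}A$ is the intersection of the subspaces $I_i^\gamma\wedge\Wedge^rA$ over the labels of $s$. The differential $\partial$ comes from $Q$, and the augmentations to $\Wedge^{r+1}A$ and $C_r(A,A)$ are the sums over the vertices.

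\begin{definition}\label{d:defined}
We say that \emph{Beilinson's construction is defined} if $T$ defines a functional, and that \emph{the Hochschild construction is defined} if $U$ does.
\end{definition}

For $U$, condition (D2) is the axiom on $\tau$, and (D1) only needs to be checked for $r=0$.

\section{Face systems}

\subsection{Models of the cube}
We shall replace $Q$ by several other complexes.

\begin{definition}
A \emph{model} is an augmented complex $M$ of vector spaces in degrees $\geq0$, with a homogeneous basis and a face $|c|$ for each basis element $c$, such that for every face $s$ the span $M(s)$ of the $c$ with $|c|\leq s$ is a subcomplex which resolves $k$. A \emph{morphism} $M\to M'$ is a chain map which respects the augmentations and maps each $M(s)$ to $M'(s)$. We put $\overline M:=M/\sum_{s\neq\cube}M(s)$.
\end{definition}

The complex $Q$ is a model. So is the chain complex $\Sigma$ of the full simplex on $V$, where
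\[
\Sigma_r=\Wedge^{r+1}k^V,\qquad |v_0\wedge\cdots\wedge v_r|=v_0\vee\cdots\vee v_r .
\]
A tensor product of two models is a model, with $|c\otimes c'|=|c|\vee|c'|$. The augmentations give morphisms from it to both factors.

\begin{lemma}[Acyclic carriers]\label{l:carrier}
Between any two models there is a morphism, unique up to a homotopy which maps each $M(s)$ to $M'(s)$. Consequently there are isomorphisms $\deg:H_n(\overline M)\to k$, compatible with all morphisms, such that $\deg[\cube]=1$ for $M=Q$.
\end{lemma}

\begin{proof}
Define $f$ on basis elements by induction on the degree. In degree zero, choose $f(c)\in M'(|c|)$ with the same augmentation as $c$. In higher degree, $f(\partial c)$ is a cycle in the exact augmented complex $M'(|c|)\to k$, and we choose $f(c)\in M'(|c|)$ bounding it. Given two morphisms $f,f'$, choose in the same way $h(c)\in M'(|c|)$ bounding $f(c)-f'(c)-h(\partial c)$. These maps and homotopies descend to the quotients, and $\overline Q=k[\cube]$.
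\end{proof}

\subsection{Admissibility}
\begin{definition}
A \emph{face system} $J$ on $A$ is a family of two-sided ideals $J_s\subseteq I_s$ such that $J_t\subseteq J_s$ for $s\leq t$, and $J_sJ_t\subseteq J_{s\vee t}$ for all $s,t$. For a model $M$ let
\[
J[M]:=\bigoplus\nolimits_c J_{|c|}\,c\ \subseteq\ A\otimes M .
\]
This is a subcomplex, augmented to $A$. We call $J$
\begin{enumerate}
\item \emph{exact} if $J[Q]$ is a resolution of $A$;
\item \emph{balanced} if $\tau([J_s,J_t])=0$ whenever $s\vee t=\cube$;
\item \emph{admissible} if it is exact and balanced.
\end{enumerate}
\end{definition}

The morphisms and homotopies of Lemma \ref{l:carrier} act on the complexes $J[M]$. Hence exactness can be tested with any model. There is also a chain map, compatible with morphisms of models,
\[
\bar\tau:J[M]\longrightarrow\overline M,\qquad a\,c\longmapsto\begin{cases}\tau(a)\,c&\text{if }|c|=\cube,\\0&\text{otherwise.}\end{cases}
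\]

The ideals $I_s$ form a face system $I$. We need one more. Let $I_s^{(2)}$ be the sum, over all orderings $(i_1,\gamma_1),\ldots,(i_m,\gamma_m)$ of the labels of $s$, of the products
\[
(I_{i_1}^{\gamma_1})^2\cdots(I_{i_m}^{\gamma_m})^2 .
\]
Deleting factors from a product of ideals can only enlarge it, so $I^{(2)}$ is a face system.

\begin{lemma}\label{l:adm}
\begin{enumerate}
\item If Beilinson's construction is defined, then $I$ is admissible.
\item The system $I^{(2)}$ is always balanced.
\item If $A$ has one-sided local units, then $I$ and $I^{(2)}$ are exact.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(1)} The row $T_{\bullet,0}$ is $I[Q]$. If $a\in I_s$, $a'\in I_t$ and $s\vee t=\cube$, then $a\wedge a'\in T_\cube^1$. So $\tau[a,a']=0$ by (D2).

\textbf{(2)} Let $a\in I_s^{(2)}$ and $a'\in I_t^{(2)}$ with $s\vee t=\cube$. By linearity we may assume $a=y_1\cdots y_l$ and $a'=y_{l+1}\cdots y_m$, where each of the $2n$ ideals $I_i^\gamma$ contains $y_j$ for at least two indices $j$. Then $y_2\cdots y_m\in I_{tr}$, so $\tau(y_1y_2\cdots y_m)=\tau(y_2\cdots y_my_1)$. Repeat this $l$ times.

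\textbf{(3)} Let $J$ be either system, and say $A$ has local left units. Then $A=A^2$, so $A=A^3=(I_i^+)^2+(I_i^-)^2$ for each $i$. Multiplying these equations gives $A=\sum_{v\in V}J_v$. Given a cycle of the augmented complex $J[\Sigma]\to A$, choose a left unit $u$ for its finitely many coefficients and write $u=\sum_vp_v$ with $p_v\in J_v$. The map
\begin{equation}\label{e:h}
h(a\,c):=\sum\nolimits_{v\in V}p_va\;(v\wedge c)
\end{equation}
preserves this complex, and $\partial h+h\partial$ is left multiplication by $u$. So the cycle is a boundary. For right units, multiply on the right.
\end{proof}

\section{A simplicial approach}

\subsection{The resolution}
For an $n$-fold simplicial vector space $Y$, let $\N Y$ be the total complex of its normalization, that is, of the quotient by degeneracies in all directions. We use two standard facts. First, $\N Y$ is naturally chain homotopy equivalent to the normalized complex of the diagonal of $Y$ (Eilenberg--Zilber--Cartier, see \cite{DP61}). Second, a quasi-isomorphism of simplicial vector spaces is a simplicial homotopy equivalence, and such equivalences are preserved by arbitrary functors applied degreewise \cite{Dol58}. Hence:
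\begin{enumerate}
\item[($*$)] If $\N Y$ resolves $A$ via an augmentation $Y\to A$, then $\N G(Y)$ resolves $G(A)$ for every functor $G$ on vector spaces. The same holds for functors of several variables.
\end{enumerate}

Let $X$ be the $n$-fold simplicial set with $X_{\mathbf m}=\Delta^1_{m_1}\times\cdots\times\Delta^1_{m_n}$. An element $x$ is an $n$-tuple of monotone maps $[m_i]\to\{+<-\}$. Its support $|x|$ is the face whose $i$-th entry is the value of the $i$-th map if that map is constant, and is $0$ otherwise. We have $\N k[X]=Q$.

Let $xy$ be the pointwise maximum of $x,y\in X_{\mathbf m}$. This makes $X$ an $n$-fold simplicial commutative semigroup. For all $x,y$ and every simplicial operator $\theta$,
\[
xx=x,\qquad |xy|\leq|x|\vee|y|,\qquad|\theta x|\leq|x| .
\]
Therefore, for any face system $J$,
\begin{equation}\label{e:K}
K_{\mathbf m}:=\bigoplus_{x\in X_{\mathbf m}}J_{|x|}\,[x],\qquad a[x]\cdot a'[y]:=aa'[xy],
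\end{equation}
is an $n$-fold simplicial subalgebra of $A\otimes k[X]$. The augmentation $K\to A$, $a[x]\mapsto a$, is an algebra homomorphism. Degeneracies do not change supports, so $\N K=J[Q]$.

\begin{proposition}\label{p:construct}
Let $J$ be admissible. For every chain functor $F$, the bicomplex $\N_pF_r(K)$ defines a functional
\[
\phi_F:H_n(F(A))\longrightarrow k .
\]
For a morphism $\alpha:F\to F'$ we have $\phi_{F'}\circ\alpha=\phi_F$. Two admissible systems $J\subseteq J'$ give the same functional.
\end{proposition}

\begin{proof}
Condition (D1) follows from exactness and ($*$). The bottom row is $J[Q]$, which ends in $J_\cube\subseteq I_{tr}$. The image of $b$ in $J_\cube$ lies in the span of the commutators $[a,a']$ with $a\in J_{|x|}$, $a'\in J_{|y|}$ and $|xy|=\cube$. For these $|x|\vee|y|=\cube$, so (D2) holds because $J$ is balanced. Finally, $\alpha$ and the inclusion $J\subseteq J'$ carry lifts to lifts without changing the corner.
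\end{proof}

\begin{definition}\label{d:three}
Given an admissible system, let $\phi_{Beil}$, $\phi_{HH}$ and $\phi_C$ be the functionals $\phi_F$ for the chain functors (4), (1) and (2) of \S\ref{s:functors}. We use $J=I$ in case (a) of the Comparison Theorem and $J=I^{(2)}$ in case (b).
\end{definition}

These systems are admissible by Lemma \ref{l:adm}. By Proposition \ref{p:construct}, the two choices agree when both apply, and Diagram \ref{e:main} commutes. Within each of the two cases, the functionals are natural for homomorphisms preserving the ideals and the trace. It remains to identify them with the earlier constructions.

\subsection{The Lie and Hochschild functionals}
\begin{proposition}\label{p:lie}
Let $J$ be admissible. Every Lie cycle $z\in\Wedge^{n+1}\g$ has a lift to $T$ whose corner has trace $\phi_{Beil}(z)$. In particular, $\phi_{Beil}$ is Beilinson's functional whenever his construction is defined.
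\end{proposition}

\begin{proof}
The ring $k[X_{\mathbf m}]$ is commutative, so
\[
a_0[x_0]\wedge\cdots\wedge a_r[x_r]\longmapsto(a_0\wedge\cdots\wedge a_r)\,[x_0\cdots x_r]
\]
is a well-defined map $\Wedge^{r+1}K\to(\Wedge^{r+1}A)\otimes k[X]$. It commutes with $b$, the simplicial operators and the augmentations. Every label of $|x_0\cdots x_r|$ is a label of some $|x_j|$, so the image lies in $\bigoplus_xT^r_{|x|}[x]$. Normalizing gives a map of bicomplexes $\N_p\Wedge^{r+1}K\to T_{p,r}$, which for $r=0$ is the inclusion $J[Q]\subseteq I[Q]$. Apply it to a lift of $z$.
\end{proof}

This argument does not work for $U$, whose ideals sit in the first tensor factor only. We use a second copy of the cube.

\begin{proposition}\label{p:hh}
Let $J$ be admissible. Every Hochschild $n$-cycle $z$ has a lift to $U$ whose corner has trace $\phi_{HH}(z)$. In particular, $\phi_{HH}$ is the functional of \cite[\S5.1]{Bra18} whenever the Hochschild construction is defined.
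\end{proposition}

\begin{proof}
\textbf{(1)} Put $M:=\N k[X\times X]$ and $|(x,y)|:=|x|\vee|y|$. Each $M(s)$ is a tensor product of normalized chain complexes of points and of copies of $\Delta^1\times\Delta^1$. So $M$ is a model, and the projections $\mathrm{pr}_1,\mathrm{pr}_2:M\to Q$ are morphisms. Define an $n$-fold simplicial $K$-bimodule by
\[
L_{\mathbf m}:=\bigoplus_{x,y\in X_{\mathbf m}}J_{|x|\vee|y|}\,[x,y],
\]
with the actions $a[x']\cdot l[x,y]=al[x'x,y]$ and $l[x,y]\cdot a[x']=la[xx',y]$. Then $\N L=J[M]$ resolves $A$. By ($*$), the rows of $\N_pC_r(K,L)$ resolve $C_r(A,A)$. Let $w$ be a lift of $z$ to this bicomplex.

\textbf{(2)} The map $\bar\tau:\N L\to\overline M$ kills the image of $b$. Indeed, that image is spanned by elements $[l,a]\,[x'x,y]$ with $l\in J_{|x|\vee|y|}$ and $a\in J_{|x'|}$. If $|x'x|\vee|y|=\cube$, then $\tau[l,a]=0$ since $J$ is balanced. As $\partial w_n=\pm bw_{n-1}$, it follows that $\bar\tau w_n$ is a cycle. By Lemma \ref{l:carrier},
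\begin{equation}\label{e:two}
\tau(\mathrm{pr}_1w_n)=\deg(\bar\tau w_n)=\tau(\mathrm{pr}_2w_n).
\end{equation}

\textbf{(3)} The map $\mathrm{pr}_1:L\to K$ is a map of $K$-bimodules. It carries $w$ to a lift in $\N C(K,K)$, so the left side of Eq.~\ref{e:two} is $\phi_{HH}(z)$. The map $\mathrm{pr}_2:L\to K$ is a bimodule map along the augmentation $K\to A$. It carries $w$ to a lift in $\N C(A,K)=C(A,J[Q])\subseteq U$, with corner $\mathrm{pr}_2w_n$.
\end{proof}

\section{The unital case}
In this section $A$ is unital.

\subsection{The closed formula}
Let $e_i\in(I_i^+)^2$ with $1-e_i\in(I_i^-)^2$. Write $e_i^+=e_i$ and $e_i^-=1-e_i$.

\begin{theorem}\label{t:formula}
\begin{enumerate}
\item The cochain $\psi$ of Eq.~\ref{e:psi} is a cocycle on $C^\lambda(A)$ and represents $\phi_C$. Hence $\psi\circ\varepsilon'$ represents $\phi_{Beil}$. The same holds if all products in Eq.~\ref{e:q} are taken in the reverse order.
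\item If the $e_i$ commute, then $n!\,\phi_C$ is represented by the cyclic cocycle
\[
(a_0,\ldots,a_n)\longmapsto\sum_{\pi\in\Sy_n}\sgn(\pi)\,\tau\bigl(a_0[e_{\pi(1)},a_1]\cdots[e_{\pi(n)},a_n]\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $J=I^{(2)}$. For $v\in V$ let $p_v=e_1^{v_1}\cdots e_n^{v_n}$, or else use the reverse order for all $v$. Then $p_v\in J_v$ and $\sum_vp_v=1$.

\textbf{(1)} Define $\chi:\N(K^{\otimes(r+1)})\to\overline{Q\otimes\Sigma}$ by
\[
\chi(a_0[x_0],\ldots,a_r[x_r]):=\bar\tau\sum_{v_0,\ldots,v_r\in V}a_0p_{v_0}\cdots a_rp_{v_r}\ [x_0\cdots x_r]\otimes(v_0\wedge\cdots\wedge v_r).
\]
The sum lies in $J[Q\otimes\Sigma]$, and $\chi$ intertwines $\partial$ with the differential of $Q$. In any term which survives $\bar\tau$, the faces $|x_j|$ and the vertices which occur have join $\cube$. Since $J$ is balanced, the factors of such a term may be rotated under $\tau$. Thus $\chi$ is invariant under signed cyclic permutations. It also kills $(a[x],a[x])$, because the terms for $(v_0,v_1)$ and $(v_1,v_0)$ cancel. So $\chi$ is defined on $\N C^\lambda(K)$.

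For $r\geq1$, apply the differential of $\Sigma$ to the sum, before taking $\bar\tau$. In the summand which omits $v_i$, summation over $v_i$ replaces $p_{v_i}$ by $1$. For $i<r$ this gives the $i$-th term of $b$. For $i=r$ it gives the last term of $b$, after taking $\bar\tau$ and rotating $a_r$ to the front. Hence
\[
\chi:\Tot\N C^\lambda(K)\longrightarrow\overline{Q\otimes\Sigma}
\]
is a chain map. The same computation without the $x_j$ gives a chain map
\[
\chi':C^\lambda(A)\to\overline\Sigma,\qquad(a_0,\ldots,a_r)\longmapsto\bar\tau\sum_{v_0,\ldots,v_r}a_0p_{v_0}\cdots a_rp_{v_r}\ v_0\wedge\cdots\wedge v_r .
\]

\textbf{(2)} Let $z\in C_n^\lambda(A)$ be a cycle and $w$ a lift. The projection to $\overline Q$ kills all terms with $r>0$, and sends $\chi(w)$ to $\tau(w_n)[\cube]$. The projection to $\overline\Sigma$ kills all terms of positive simplicial degree, and sends $\chi(w)$ to $\chi'(z)$. By Lemma \ref{l:carrier},
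\begin{equation}\label{e:deg}
\phi_C(z)=\deg\chi(w)=\deg\chi'(z).
\end{equation}

\textbf{(3)} We now represent $\deg$ by a cochain. The shuffle triangulation of the cube is a morphism $Q\to\Sigma$. It sends $[\cube]$ to
\[
c:=\sum_{\pi\in\Sy_n}\sgn(\pi)\,v_0^\pi\wedge\cdots\wedge v_n^\pi,
\]
where $v_j^\pi$ has minus signs exactly in the positions $\pi(1),\ldots,\pi(j)$. Suppose $\ell:V\to k^{n+1}$ takes values in an affine hyperplane not containing zero, and maps the vertices of each proper face into a proper linear subspace. Then
\[
\omega(v_0\wedge\cdots\wedge v_n):=\det(\ell(v_0),\ldots,\ell(v_n))
\]
is a functional on $\overline\Sigma_n$. It vanishes on boundaries, since $\ell$ induces a map of Koszul complexes and $\Wedge^{n+2}k^{n+1}=0$. So $\omega=\omega(c)\deg$ on $H_n(\overline\Sigma)$. By Eq.~\ref{e:deg}, the cocycle $\omega\chi'$ represents $\omega(c)\phi_C$.

\textbf{(4)} Let $\nu(v)\in\{0,\ldots,n\}$ be the number of minus signs with which $v$ begins, and let $\ell(v)$ be the basis vector with index $\nu(v)$. On the facet $s_i=+$ the value $n$ is omitted, and on the facet $s_i=-$ the value $i-1$ is omitted. Since $\nu(v_j^\pi)\leq j$, only $\pi=\mathrm{id}$ contributes to $\omega(c)$, and $\omega(c)=1$. Moreover $\sum_{\nu(v)=j}p_v=q_j$, so $\omega\chi'=\psi$. This proves the first claim.

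\textbf{(5)} Now let $\ell(v)=(1,\hat v_1,\ldots,\hat v_n)$, where $\hat v_i$ is $0$ for $v_i=+$ and $1$ for $v_i=-$. The conditions in step (3) hold, and $\omega(c)=n!$. Suppose the $e_i$ generate a commutative unital algebra $R$. Write $e_i^{(j)}\in R^{\otimes(n+1)}$ for $e_i$ placed in position $j$, where $0\leq j\leq n$. Since $\sum_v\hat v_ip_v=1-e_i$, the element $\sum\omega(v_0\wedge\cdots\wedge v_n)\,p_{v_0}\otimes\cdots\otimes p_{v_n}$ is the determinant with rows $(1,1-e_1^{(j)},\ldots,1-e_n^{(j)})$. Subtracting consecutive rows turns it into
\[
\det\bigl(e_i^{(j-1)}-e_i^{(j)}\bigr)_{1\leq j,i\leq n}.
\]
Apply the map $u_0\otimes\cdots\otimes u_n\mapsto a_0u_0\cdots a_nu_n$ and then $\tau$. This gives the second claim.
\end{proof}

\begin{corollary}[Cube reciprocity]\label{c:rec}
Let $P^\pm\in I_1^\pm$ be idempotents with sum $1$. Let $R\subseteq A$ be a subspace with $RP^+A\subseteq P^+A$ or $RP^-A\subseteq P^-A$. If $R$ is a subalgebra, then $\phi_C$ vanishes on $H_n^\lambda(R)$. If $R$ is a Lie subalgebra, then $\phi_{Beil}$ vanishes on $H_{n+1}(R,k)$.
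\end{corollary}

\begin{proof}
Take $e_1=P^+$. If $RP^-A\subseteq P^-A$, then $P^+RP^-=0$, and so $q_0Rq_j=0$ for $j\geq1$. For arguments in $R$, each word in Eq.~\ref{e:psi} contains such a product after a rotation. Thus $\psi$ vanishes identically on $R$. In the other case, use the reverse order in Eq.~\ref{e:q}, which gives $q_jRq_0=0$.
\end{proof}

\subsection{One direction at a time}\label{s:glue}
The map $\phi_C$ of \cite[\S6.3]{Bra18} is a composite of $n$ connecting maps. To compare with it, we first check that its hypothesis allows us to use $J=I$. Put $A_0:=I_{tr}$.

\begin{lemma}\label{l:levels}
If $A$ has local units on all levels, then $I$ is admissible.
\end{lemma}

\begin{proof}
Exactness is Lemma \ref{l:adm}. Call a pair $(x,y)$ \emph{full} if each $I_i^\gamma$ contains $x$ or $y$. For a full pair, $yx\in I_{tr}$. So the identity $[x,uy]=[xu,y]+[yx,u]$ gives
\begin{equation}\label{e:move}
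\tau[x,uy]=\tau[xu,y]\qquad\text{for all }u\in A.
\end{equation}
We show by induction on $j$ that $\tau[x,y]=0$ for full pairs with a member in $A_j$. The case $j=0$ is the axiom on $\tau$, and the case $j=n$ is the claim.

Let $j\geq1$ and $y\in A_j$. Choose $u\in A_j$ with $uy=y$ or $yu=y$. Applying Eq.~\ref{e:move} to $(x,y)$ or to $(y,x)$, we may replace $x$ by $xu$ or $ux$, and so assume $x\in A_j$ too. If $x$ or $y$ lies in $I_j^0$, the induction hypothesis applies. Otherwise we may assume $x\in I_j^+$ and $y\in I_j^-$. Then
\[
\tau[x,y]=\tau[xe_j^-,y]+\tau[x,e_j^+y]
\]
by Eq.~\ref{e:move}. Both pairs on the right are full, and $xe_j^-,\,e_j^+y\in A_{j-1}$.
\end{proof}

For an ideal $B$ of $A$, let $K^j(B)$ be the algebra of Eq.~\ref{e:K} formed from the ideals $B\cap I_i^\pm$ with $i\leq j$, using the system of their intersections. In particular $K^0(B)=B$. The homotopy of Eq.~\ref{e:h}, with $p_v=e_1^{v_1}\cdots e_j^{v_j}\in A$, shows that $\N K^j(B)$ resolves $B$. We treat two cases together:
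\[
W^j(B):=\N C(A,K^j(B)),\qquad\text{or}\qquad W^j(B):=\N\,CC(K^j(B))\ \text{ with $I$ balanced.}
\]
In both cases $W^j(A_j)$ defines a functional $\phi^j$ on the $j$-th homology of $W^0(A_j)$. We have $\phi^0=\tau$. In the first case $\phi^n=\phi_{HH}$, by Proposition \ref{p:hh}. In the second, $\phi^n$ is the composite of $\phi_C$ with $HC_n(A)\to H_n^\lambda(A)$, by Proposition \ref{p:construct}.

Fix $j\geq1$ and put $B^\pm=A_j\cap I_j^\pm$. Then $B^++B^-=A_j$ and $B^+\cap B^-=A_{j-1}$.

\begin{lemma}\label{l:glue}
Suppose $z=z^++z^-$ is a $j$-cycle of $W^0(A_j)$, with $z^\pm\in W^0(B^\pm)$. Then $y:=bz^+$ lies in $W^0(A_{j-1})$, and $\phi^j(z)=(-1)^{j-1}\phi^{j-1}(y)$.
\end{lemma}

\begin{proof}
We have $y=-bz^-\in W^0(B^+)\cap W^0(B^-)=W^0(A_{j-1})$. Choose a lift $\tilde y=\sum_p\tilde y_p$ in $W^{j-1}(A_{j-1})$. The augmentations of $\Tot W^{j-1}(B^\pm)$ are surjective with acyclic kernel, so $z^\pm$ have preimages $\tilde z^\pm$ with $D\tilde z^\pm=\pm\tilde y$.

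Append to each element of $X$ one of the simplices $[+],[-],[0]$ of $\Delta^1$ as its $j$-th coordinate. Since $xx=x$, this gives algebra homomorphisms from $K^{j-1}(B^+)$, $K^{j-1}(B^-)$ and $K^{j-1}(A_{j-1})$, respectively, to $K^j(A_j)$. We denote the induced maps by the same symbols. The sign rule for total complexes gives
\[
D\Bigl(\sum\nolimits_p(-1)^p\,\tilde y_p[0]\Bigr)=\tilde y[-]-\tilde y[+].
\]
Hence $\tilde z^+[+]+\tilde z^-[-]+\sum_p(-1)^p\tilde y_p[0]$ is a lift of $z$. Its corner is $(-1)^{j-1}\tilde y_{j-1}$.
\end{proof}

The following formula is proved in \cite[\S5.1]{Bra18} when the $e_i$ are commuting idempotents.

\begin{corollary}\label{c:hh}
Let $e_i\in I_i^+$ be any elements with $1-e_i\in I_i^-$. On Hochschild cycles, $\phi_{HH}$ is given by
\[
(a_0,\ldots,a_n)\longmapsto\tau\bigl(a_0[e_1,a_1]\cdots[e_n,a_n]\bigr).
\]
\end{corollary}

\begin{proof}
For a cycle $z=\sum(m,a_1,\ldots,a_j)\in C_j(A,A_j)$, take $z^+=\sum(e_jm,a_1,\ldots,a_j)$. Since $bz=0$,
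\[
bz^+=(-1)^{j-1}\sum([e_j,a_j]m,a_1,\ldots,a_{j-1}).
\]
This sign cancels the one in Lemma \ref{l:glue}. After $n$ steps we reach $\tau\sum[e_1,a_1]\cdots[e_n,a_n]a_0$. As $[e_i,a_i]\in I_i^0$, we may move $a_0$ to the front.
\end{proof}

We recall the construction of \cite[\S6.3]{Bra18}. It rests on Wodzicki's theorem \cite[Thm.~3.1, Cor.~4.5]{Wod89}: if an ideal $B'$ of an algebra $B$ has one-sided local units, then $CC(B)/CC(B')\to CC(B/B')$ is a quasi-isomorphism. Let $\Lambda:A_j\to A_j/A_{j-1}$ be the homomorphism which is the quotient map on $B^+$ and zero on $B^-$. Following it by the connecting map gives
\[
d:HC_j(A_j)\longrightarrow HC_j(A_j/A_{j-1})\longrightarrow HC_{j-1}(A_{j-1}).
\]
For $j=1$ we read the target as the relative group $A_0/[A_0,A_1]$, on which $\tau$ is defined. Braunling's functional is $\tau d^n$.

\begin{proposition}\label{p:cyc}
If $A$ has local units on all levels, then $\tau d^n=(-1)^{n(n-1)/2}\phi_C$ on all of $HC_n(A)$.
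\end{proposition}

\begin{proof}
By Lemma \ref{l:levels} we may use Lemma \ref{l:glue} for $CC$. For a cycle $z=z^++z^-$ as in that lemma, $\Lambda z$ is the image of $z^+$, so $d[z]=[bz^+]$. It is therefore enough to show that each class in $HC_j(A_j)$ has a representative in $S:=CC(B^+)+CC(B^-)$.

The algebra $A_j/A_{j-1}$ is the product of the algebras $B^\pm/A_{j-1}$. Both factors are quotients of $A_j$, so they have one-sided local units. By excision,
\begin{equation}\label{e:prod}
CC(B^+/A_{j-1})\oplus CC(B^-/A_{j-1})\longrightarrow CC(A_j/A_{j-1})
\end{equation}
is a quasi-isomorphism. If $j\geq2$, excision also applies to $A_{j-1}$. It shows that $S/CC(A_{j-1})\to CC(A_j)/CC(A_{j-1})$ is a quasi-isomorphism, and hence so is $S\to CC(A_j)$.

If $j=1$, let $Z$ be the kernel of $CC(A_1)\to CC(A_1/A_0)$. By Eq.~\ref{e:prod}, every class has a representative in $S+Z$. In degree one,
\[
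Z_1=(A_0\otimes A_1+A_1\otimes A_0)\oplus A_0\subseteq S_1,
\]
because $A_1=B^++B^-$.
\end{proof}

\begin{proof}[Proof of the Comparison Theorem]
The functionals of Definition \ref{d:three} exist by Lemma \ref{l:adm} and make Diagram \ref{e:main} commute by Proposition \ref{p:construct}. They agree with the earlier functionals by Propositions \ref{p:lie}, \ref{p:hh} and \ref{p:cyc}.
\end{proof}

Excision entered only in Proposition \ref{p:cyc}, to recognize a map which is defined by means of it.

\section{Topological local fields}

\subsection{Recollections}
Let $k$ be perfect, as in \cite{Yek15}. By definition, an $n$-dimensional topological local field over $k$ admits a parametrization
\[
\KK=k'((t_n))\cdots((t_1))
\]
with $k'/k$ finite. Put $\KK_1=k'((t_n))\cdots((t_2))$ and $\mathcal O=\KK_1[[t_1]]$. Yekutieli's operators do not depend on the choice of liftings of the residue fields \cite[Thm.~0.1]{Yek15}, so we describe them using this parametrization.

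Let $f:Y\to Y'$ be a $k$-linear map of finite-dimensional $\KK$-vector spaces. For $n=0$, every such map is a \emph{Beilinson--Tate operator}. For $n\geq1$, one requires that for all $\mathcal O$-lattices $L\subset Y$ and $L'\subset Y'$ there are lattices $L_0\subseteq L$ and $L_0'\supseteq L'$ with $fL_0\subseteq L'$ and $fL\subseteq L_0'$, and that every map $\bar f:L/L_0\to L_0'/L'$ obtained in this way is a Beilinson--Tate operator for $\KK_1$. Such an $f$ lies in $I_1^+$ if its image is contained in a lattice, and in $I_1^-$ if it kills a lattice. For $i\geq2$ it lies in $I_i^\pm$ if all $\bar f$ lie in $I_{i-1}^\pm$.

The operators on $\KK$ form a unital algebra $E(\KK)$ containing $\KK$, with $I_i^++I_i^-=E(\KK)$, and each element of $I_{tr}$ has a power of finite rank \cite[Thm.~0.4]{Yek15}. The same holds for $E(\KK^r)=M_r(E(\KK))$. The map $\tau$ is Tate's trace \cite{Tat68}. It is the usual trace in finite dimension, it vanishes on nilpotent operators, and it is the sum of the traces on an invariant subspace and on the quotient.

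Let $P_i$ be the operator which deletes from a series all monomials with negative exponent of $t_i$. The $P_i$ are commuting idempotents with $P_i\in I_i^+$ and $1-P_i\in I_i^-$; cf.\ \cite[\S5.1]{Bra18}. This follows by induction from the definition, since each $\bar P_i$ is obtained from the action of $P_i$ on some $t_1^{-a}\mathcal O/t_1^a\mathcal O$ by composing with $\KK_1$-linear maps.

The Beilinson--Tate residue is the composite
\[
\Res^{BT}:\Omega^n_{\KK/k}\overset{\varepsilon}{\longrightarrow}HH_n(\KK)\longrightarrow HH_n(E(\KK))\overset{\phi_{HH}}{\longrightarrow}k .
\]
By the Comparison Theorem it also equals $f_0\,\mathrm{d}f_1\wedge\cdots\wedge\mathrm{d}f_n\mapsto\phi_{Beil}(f_0\wedge\cdots\wedge f_n)$.

Put $\theta_i=t_i\,\partial/\partial t_i$, and let $\CT:\KK\to k'$ be the constant term. In the separated module of differentials one has $\mathrm{d}f=\sum_i\theta_i(f)\dlog t_i$, and Yekutieli's residue is
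\[
\Res^{TLF}(f\,\dlog t_1\wedge\cdots\wedge\dlog t_n)=\Tr_{k'/k}\CT(f).
\]
The order of the factors is a convention which has to match the orientation of the cube. Reversing both changes both residues by $(-1)^{n(n-1)/2}$.

\subsection{The local formula}
For $f\in E(\KK^r)$ and $\lambda\in\mathbf Z^n$, let $f_{\langle\lambda\rangle}$ be the $k$-linear endomorphism of $k'^r$ sending $x$ to the coefficient of $t^\lambda$ in $f(xt^\lambda)$.

\begin{lemma}\label{l:diag}
If $f\in I_{tr}$, then almost all $f_{\langle\lambda\rangle}$ vanish and $\tau(f)=\sum_\lambda\tr_kf_{\langle\lambda\rangle}$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $r$ at once. The case $n=0$ is clear. For large $a$, the image of $f$ lies in $L=t_1^{-a}\mathcal O^r$ and $f$ kills $L'=t_1^a\mathcal O^r$. So $\tau(f)$ is the trace of the induced operator $\bar f$ on $L/L'=\KK_1^{2ar}$, and $\bar f\in I_{tr}$ by definition. The blocks $f_{\langle\lambda\rangle}$ vanish unless $-a\leq\lambda_1<a$. The remaining ones are the diagonal blocks of the $\bar f_{\langle\lambda_2,\ldots,\lambda_n\rangle}$. Apply the induction hypothesis to $\bar f$.
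\end{proof}

\begin{theorem}\label{t:local}
\begin{enumerate}
\item The map $\Res^{BT}$ is the composite of $\Omega^n_{\KK/k}\to\Omega^{n,\mathrm{sep}}_{\KK/k}$ with $\Res^{TLF}$. That is, \cite[Conjecture 0.9]{Yek15} holds.
\item If $n!$ is invertible in $k$, the restriction of Beilinson's class from $E(\KK^r)$ to $\mathfrak{gl}_r(\KK)$ is represented by
\[
f_0\wedge\cdots\wedge f_n\longmapsto\frac1{n!}\sum_{\pi\in\Sy_n}\sgn(\pi)\Res^{TLF}\tr\bigl(f_0\,\mathrm{d}f_{\pi(1)}\wedge\cdots\wedge\mathrm{d}f_{\pi(n)}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f_j=\sum_cf_{j,c}t^c\in M_r(\KK)$ and $\pi\in\Sy_n$. We claim that
\begin{equation}\label{e:ct}
\tau\bigl(f_0[P_{\pi(1)},f_1]\cdots[P_{\pi(n)},f_n]\bigr)=\Tr_{k'/k}\CT\tr\bigl(f_0\,\theta_{\pi(1)}(f_1)\cdots\theta_{\pi(n)}(f_n)\bigr).
\end{equation}
The support of each $f_j$ is well-ordered for the lexicographic order on $\mathbf Z^n$. Hence the set $\Gamma$ of tuples $(c_0,\ldots,c_n)$ with sum zero and with all $f_{j,c_j}\neq0$ is finite. Let $\eta$ be the indicator function of the non-negative integers. The $\lambda$-block of the operator on the left is
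\[
\sum_\Gamma f_{0,c_0}\cdots f_{n,c_n}\prod_{j=1}^n\bigl(\eta(\mu_j+c_{j,\pi(j)})-\eta(\mu_j)\bigr),\qquad\mu_j:=(\lambda+c_{j+1}+\cdots+c_n)_{\pi(j)} .
\]
For a fixed tuple in $\Gamma$, the map $\lambda\mapsto(\mu_1,\ldots,\mu_n)$ is a bijection of $\mathbf Z^n$. Also $\sum_{\mu\in\mathbf Z}(\eta(\mu+c)-\eta(\mu))=c$ for every integer $c$. So the sum of all blocks is
\[
\sum_\Gamma f_{0,c_0}\cdots f_{n,c_n}\prod_{j=1}^nc_{j,\pi(j)},
\]
and Lemma \ref{l:diag} gives Eq.~\ref{e:ct}.

For (1), take $r=1$ and $\pi=\mathrm{id}$, and antisymmetrize in $f_1,\ldots,f_n$. By Corollary \ref{c:hh},
\[
\Res^{BT}(f_0\,\mathrm{d}f_1\wedge\cdots\wedge\mathrm{d}f_n)=\Tr_{k'/k}\CT\bigl(f_0\det(\theta_if_j)\bigr),
\]
which is $\Res^{TLF}$ of the same form. For (2), take the signed sum of Eq.~\ref{e:ct} over $\pi$. By Theorem \ref{t:formula}(2), the restriction of $n!\,\phi_C$ to $M_r(\KK)$ is represented by $\Res^{TLF}\tr(f_0\,\mathrm{d}f_1\wedge\cdots\wedge\mathrm{d}f_n)$. Now compose with $\varepsilon'$.
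\end{proof}

\section{Limits of the comparison}\label{s:wrong}

In \cite[\S3.1, \S5.1]{Bra18}, the maps $\phi_{Beil}$ and $\phi_{HH}$ are introduced for all cubically decomposed algebras. Two small examples show why we have made (D1) and (D2) explicit.

\begin{example}
Let $n=2$ and $k\neq\mathbf F_2$. Let $A=k^2$ with zero multiplication, and let the $I_i^\pm$ be four distinct lines. Then $I_v=0$ for every vertex $v$, so (D1) fails for both $T$ and $U$.
\end{example}

\begin{example}
Let $n=2$, and let $A\subset M_3(k)$ be spanned by $1$ and the matrix units $x=E_{12}$, $y=E_{23}$, $z=E_{13}$. Put $I_1^+=I_2^+=A$, $I_1^-=\langle x,z\rangle$ and $I_2^-=\langle y,z\rangle$. Then $I_{tr}=kz$ is central, and we may take $\tau(z)=1$. Now $x\wedge y\in T_\cube^1$ and $[x,y]=z$, so (D2) fails for $T$. Thus even for unital $A$, Beilinson's construction can end in a proper quotient of $I_{tr}/[I_{tr},A]$. In particular, case (b) of the Comparison Theorem is not contained in case (a).
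\end{example}

For unital algebras, passing to $I^{(2)}$ repairs the failure of (D2). In general no repair is possible.

\begin{theorem}\label{t:sharp}
For every field $k$ and every $n\geq1$ there is a finite-dimensional $n$-fold cubically decomposed algebra for which the Hochschild construction is defined, and a class $\zeta\in H_n(\g,\g)$ with
\[
\rho'(\zeta)=0\qquad\text{and}\qquad\phi_{HH}(\varepsilon\zeta)=1 .
\]
Here $\phi_{HH}$ is the functional defined by $U$. Thus $\phi_{HH}\circ\varepsilon$ factors neither through $\rho'$ nor through $\rho\varepsilon=\varepsilon'\rho'$.
\end{theorem}

\begin{proof}
\textbf{(1)} Let $Q^*$ be the dg algebra of cellular cochains on the cube, that is, the $n$-th graded tensor power of the normalized cochain algebra of $\Delta^1$. It has the dual basis $\delta_s$, the differential $\mathrm{d}\alpha=\alpha\circ\partial$, and the unit $u=\sum_{v\in V}\delta_v$. On $A:=Q^*\otimes M_{n+2}(k)$ define a new product by
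\[
(\alpha\otimes x)(\beta\otimes y):=\alpha\,\mathrm{d}\beta\otimes xy .
\]
It is associative, since $\mathrm{d}(\beta\,\mathrm{d}\gamma)=\mathrm{d}\beta\,\mathrm{d}\gamma$. The cochains vanishing on the facet $s_i=\mp$ form a dg ideal of $Q^*$. Tensoring it with $M_{n+2}(k)$ gives a two-sided ideal $I_i^\pm$ of $A$. We have $I_i^++I_i^-=A$ and
\[
I_s=\bigoplus_{t\geq s}\delta_t\otimes M_{n+2}(k),\qquad I[Q]=\bigoplus_t\delta_t\otimes M_{n+2}(k)\otimes Q(t).
\]
Each $Q(t)$ resolves $k$, so $I$ is exact. The ideal $I_{tr}=\delta_\cube\otimes M_{n+2}(k)$ annihilates $A$ on both sides, for degree reasons. So we may define $\tau(\delta_\cube\otimes x)$ to be the $(1,n+2)$-entry of $x$. The Hochschild construction is then defined.

\textbf{(2)} Put $\xi_j=E_{j,j+1}$ for $1\leq j\leq n$, and $\xi_0=E_{n+1,n+2}$. Let $f_j=u\otimes\xi_j$. Then
\[
Af_j=0\qquad\text{and}\qquad f_j(\alpha\otimes x)=\mathrm{d}\alpha\otimes\xi_jx .
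\]
In particular, every tensor $z=(f_{j_0},\ldots,f_{j_n})$ is a Hochschild cycle. Put
\[
w_p:=(-1)^{(n+1)p}\sum_{\dim s=p}\bigl(\delta_s\otimes\xi_{j_{n-p+1}}\cdots\xi_{j_n}\xi_{j_0},\ f_{j_1},\ldots,f_{j_{n-p}}\bigr)[s]\ \in\ U_{p,n-p}.
\]
Only the last term of the Hochschild differential contributes to $bw_p$, and it has the sign $(-1)^{n-p}$. Since
\[
\sum_{\dim s=p}\mathrm{d}\delta_s\otimes[s]=\sum_{\dim t=p+1}\delta_t\otimes\partial[t],
\]
we get $\partial w_{p+1}+(-1)^pbw_p=0$. So $w$ is a lift of $z$, and $\phi_{HH}(z)$ is the $(1,n+2)$-entry of $\xi_{j_1}\cdots\xi_{j_n}\xi_{j_0}$. This is $1$ if $(j_0,\ldots,j_n)=(0,1,\ldots,n)$, and $0$ otherwise.

\textbf{(3)} The $f_j$ commute with each other, so
\[
\zeta:=f_0\otimes f_1\wedge f_2\wedge\cdots\wedge f_n+f_1\otimes f_0\wedge f_2\wedge\cdots\wedge f_n
\]
is a cycle. Its image in $\Wedge^{n+1}\g$ is zero, and step (2) gives $\phi_{HH}(\varepsilon\zeta)=1$.
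\end{proof}

\end{document}
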